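\documentclass[aps,preprint,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\bar{\sigma}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Shadows and Prolongations in 2T Gravity:\\[2mm] the General Solution}

\vskip1cm
\textbf{Abstract}
\end{center}

The reduction of 2T-gravity in $d+2$ dimensions to General Relativity in $d$
dimensions has relied on imposing a homothety condition away from the cone
$W=0$. We remove this assumption and solve the Euler-Lagrange equations of the
2T action in closed form, with scalar and Yang-Mills matter. Every
configuration of the $d$ dimensional fields, on shell or not, is the shadow of
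a stationary point. Its first prolongation into the extra dimensions grows
logarithmically along the null generators of the cone, and the coefficient of
the logarithm is the left hand side of the $d$ dimensional field equations.
General Relativity therefore emerges if and only if this growth is excluded by
a boundary condition. We also classify the solutions modulo local gauge
symmetry. The shadow does not determine its prolongations: there is one
further invariant, a momentum subject to a conservation law, and there is no
other. Finally, for gravity with scalars, every on-shell shadow with every such
momentum extends uniquely to a homothetic solution of the $d+2$ dimensional
equations to all orders in $W$, and the series converges for analytic data.

\newpage
\tableofcontents
\newpage

\section{Introduction}

2T-gravity \cite{Bars} describes gravitation in $d$ dimensions through a metric
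$G_{MN}$, a dilaton $\Omega$ and a scalar $W$ in $d+2$ dimensions with two
times. Its action is supported on the cone $W=0$. The fields seen in $d$
dimensions are called the shadow, and their continuations into the extra
dimensions are called prolongations.

The relation between the two was analyzed by Bars and Chen \cite{BC}. They split
the field equations into kinematic equations, imposed at all $W$, and dynamical
equations, imposed at $W=0$. For this system they showed that the shadow obeys
the equations of General Relativity with a Weyl symmetry, whatever the
prolongations are. They also concluded, from a special solution for the first
two prolongations, that the shadow fixes the prolongations up to gauge freedom.

The split is stronger than stationarity of the action. It was made as an
explicit assumption in \cite{Bars}, argued to be a gauge choice in \cite{BC},
and used again in \cite{Bars10}. In this paper we do without it and find all
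stationary points. Our conclusions are as follows.

\begin{enumerate}
\item The shadow of a stationary point is arbitrary. If $t$ is the natural
coordinate along the null generators of the cone, the first prolongation of the
metric is
\[
g_{1\mu\nu}=\tfrac12\cL\,g_{\mu\nu}+\pi_{\mu\nu}+E_{\mu\nu}\ln t ,
\]
where $\cL$ is the shadow Lagrangian, $E_{\mu\nu}=0$ is the Einstein equation of
the shadow, and $\pi_{\mu\nu}$ is a constant of integration. Matter fields
behave in the same way.

\item The system of \cite{BC} is not a gauge fixing of the theory. It describes
exactly the sector in which the logarithms are absent, and a growth condition
along the generators is necessary and sufficient to select that sector.

\item The shadow, together with $\pi_{\mu\nu}$ and its matter partners, is a
complete set of gauge invariants. In particular Minkowski space has infinitely
many inequivalent prolongations, already within the system of \cite{BC}.

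\item For gravity with scalars, once these invariants are given and the shadow
is on shell, there is a unique homothetic prolongation that solves the dynamical
equations to all orders in $W$. It converges for analytic data.
\end{enumerate}

Several earlier works are close to ours. That the coefficients of $\delta(W)$
and its derivatives need not vanish separately is noted in
\cite{Bars,BC,BarsSM}. In the flat space BRST action for a scalar, the equation
of an auxiliary field $B$ transports its prolongation and leaves its value on
the cone free (Eq.~(2.20) of \cite{BarsSM}). We find this mechanism at work for
the physical fields of 2T-gravity. The homothetic geometry is that of the
Fefferman-Graham ambient metric \cite{FG}, a link explored for 2T-physics in
\cite{BLW}, where homothety is built in. Inhomogeneous ambient metrics with
logarithms appear in \cite{GH}. We use the Gaussian null coordinates of
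\cite{MI}; see \cite{MS} for a recent treatment of the ambient cone as a null
hypersurface. Our last result is of Fefferman-Graham type and follows the
strategy of \cite{FG}. Case and Khaitan \cite{CK} constructed ambient metrics
with a weight $f^m$, for $m\geq0$, $d\geq3$ and no matter, and continuation in
such a parameter is familiar in holography \cite{GSSST}. 2T-gravity corresponds
to $m=2-d<0$ with matter, which is not covered by \cite{CK}. Convergence in the
Ricci flat case is due to \cite{FG,Ki}; we give a direct proof for our system.

Section \ref{review} fixes the notation. In section \ref{eom} we reduce the
Euler-Lagrange equations to a simple covariant form, and in section
\ref{general} we solve them. Section \ref{gauge} identifies the gauge invariants
and the condition for General Relativity. Gauge fields are added in section
\ref{YM}, and the extension to all orders is given in section \ref{all}.

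\section{The action and its shadow}
\label{review}

We take $d\geq3$ and put
\begin{equation}
m=2-d,\qquad k=\frac{d-1}{d-2}.
\end{equation}
In the model of \cite{Bars,BC} the curvature is multiplied by
$F=\Omega^2-aS_i^2$, where $S_i$ are matter scalars and $a=1/8k$. We work where
$F>0$, write $F=f^m$ with $f>0$, and trade the $S_i$ for scale invariant
coordinates $\sigma^i$. The action becomes
\begin{align}
S=\int d^{d+2}X\sqrt G\,\Big\{&\delta(W)F\Big[R+k(\partial\ln F)^2
-h_{ij}\,\partial\sigma^i\!\cdot\partial\sigma^j-f^{-2}U(\sigma)\Big]\nonumber\\
&+\delta'(W)\big[F(4-\nabla^2W)+\partial W\cdot\partial F\big]\Big\}.
\label{action}
\end{align}
Setting $\Omega=\sqrt F\cosh\chi$ and $S_i=\sqrt{F/a}\,\sinh\chi\,n_i$, with
$n_in_i=1$, shows that for this model $h_{ij}$ is $1/2a$ times the unit
hyperbolic metric. We allow any metric $h_{ij}(\sigma)$ and any potential $U$.

All fields are smooth, and $dW\neq0$ on the cone $\cC=\{W=0\}$. By a
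\emph{solution} we mean a stationary point of (\ref{action}) under variations of
compact support. Only the germ of the fields along $\cC$ matters.

Three combinations will occur throughout:
\begin{align}
\cR_{MN}&=R_{MN}-\frac mf\nabla_M\nabla_Nf-h_{ij}\partial_M\sigma^i\partial_N\sigma^j,
\nonumber\\
\cF&=F^{-1}\nabla^2F+f^{-2}U,\label{RFS}\\
\cS^i&=\tau^i+m\,\partial\ln f\cdot\partial\sigma^i-\tfrac12f^{-2}h^{ij}\partial_jU .
\nonumber
\end{align}
Here $\tau^i=\nabla^2\sigma^i+\Gamma^i_{jl}(h)\,\partial\sigma^j\cdot\partial\sigma^l$.
With $V_M=\frac12\partial_MW$, the system studied in \cite{BC} is
\begin{align}
&\text{at all }W:&&V\cdot V=W,\quad\nabla_MV_N=G_{MN},\quad
V\cdot\partial f=f,\quad V\cdot\partial\sigma^i=0,\label{kin}\\
&\text{at }W=0:&&\cR_{MN}=0,\quad\cF=0,\quad\cS^i=0.\label{dyn}
\end{align}
We call a configuration obeying (\ref{kin}) \emph{homothetic}.

The shadow will be described in the Einstein frame, in units $2\kappa_d^2=1$, by
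a metric $g_{\mu\nu}(x)$ and scalars $\bs^i(x)$. Its Lagrangian and the left
hand sides of its field equations are
\begin{gather}
\cL=R(g)-h_{ij}\,\partial\bs^i\!\cdot\partial\bs^j-U,\nonumber\\
E_{\mu\nu}=R_{\mu\nu}(g)-h_{ij}\partial_\mu\bs^i\partial_\nu\bs^j-\tfrac12\cL g_{\mu\nu},
\qquad E^i=\tau^i(g,\bs)-\tfrac12h^{ij}\partial_jU. \label{E}
\end{gather}
For arbitrary $g$ and $\bs$ they obey the Bianchi identity
\begin{equation}
\nabla^\nu E_{\mu\nu}+h_{ij}E^i\partial_\mu\bs^j=0. \label{bianchi}
\end{equation}

\section{Field equations without kinematic assumptions}
\label{eom}

Put $c=\partial W\cdot\partial W-4W$. Varying $G^{MN}$, $F$ and $\sigma^i$ in
(\ref{action}) gives, as in \cite{Bars,Bars10},
\begin{align}
&\delta(W)\mathcal A_{MN}+\delta'(W)\big[G_{MN}(\nabla^2W+\partial W\!\cdot\partial\ln F-6)
-\nabla_M\nabla_NW\big]+\tfrac12\delta''(W)\,c\,G_{MN}=0,\label{elG}\\
&\delta(W)\mathcal A_F+\delta'(W)\big[12-2\nabla^2W-2k\,\partial W\!\cdot\partial\ln F\big]
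-\delta''(W)\,c=0,\label{elF}\\
&\delta(W)\cS^i+\delta'(W)\,\partial W\cdot\partial\sigma^i=0.\label{elS}
\end{align}
The first equation has been divided by $F$ and the last by $2Fh_{ij}$. Using
$m\nabla\nabla f/f=\nabla\nabla F/F-k\,\partial F\partial F/F^2$, the
coefficients of $\delta(W)$ are
\begin{equation}
\mathcal A_{MN}=\cR_{MN}-\tfrac12G_{MN}(\tr\cR-\cF),\qquad
\mathcal A_F=\tr\cR-\frac d{d-2}\cF. \label{A}
\end{equation}
The equation of $W$ follows from these. Indeed, general covariance expresses its
product with $\partial_NW$ through the other equations and their derivatives,
and $dW\neq0$ on its support.

We analyze (\ref{elG}-\ref{elS}) as identities between distributions, starting
from the most singular term and using $W\delta'=-\delta$ and
$W\delta''=-2\delta'$.

\subsection{Conditions on the cone}

The $\delta''$ terms require $c=0$ on $\cC$. Thus $c=Wc_1$ and
$c\,\delta''=-2c_1\delta'$. The full coefficient of $\delta'$ must then vanish on
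$\cC$. With $\lambda=\partial W\cdot\partial\ln F$, Eq.~(\ref{elG}) gives there
\begin{equation}
\nabla_M\nabla_NW=\alpha G_{MN},\qquad\alpha=\nabla^2W+\lambda-6-c_1 .
\end{equation}
The trace is $\nabla^2W=(d+2)\alpha$. Contraction with $\partial^NW$ gives
$\frac12\partial_M(4W+Wc_1)=\alpha\,\partial_MW$, that is $c_1=2\alpha-4$. The
definition of $\alpha$ and the $\delta'$ term of (\ref{elF}) now read
\begin{equation}
\lambda=2-(d-1)\alpha,\qquad k\lambda=2-d\alpha .
\end{equation}
Since $k(d-1)-d=1/(d-2)\neq0$, the only solution is $\alpha=2$, $\lambda=2m$,
and hence $c_1=0$ on $\cC$. Eq.~(\ref{elS}) adds
$\partial W\cdot\partial\sigma^i=0$ on $\cC$. So the kinematic equations do
follow from the action on the cone itself. We parametrize their failure away
from it by smooth fields $e,b_{MN},p,q^i$:
\begin{gather}
c=W^2e,\qquad\nabla_M\nabla_NW=2G_{MN}+Wb_{MN},\nonumber\\
\partial W\cdot\partial\ln F=2m+Wp,\qquad\partial W\cdot\partial\sigma^i=Wq^i .
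\label{bpq}
\end{gather}

\subsection{The remaining equations}

All equations in this subsection are evaluated on $\cC$. Define
\begin{equation}
Z_{MN}=\cR_{MN}+b_{MN},\qquad\zeta=\cF-p,\qquad\varepsilon=2e-\tr b-p .
\end{equation}
Inserting (\ref{bpq}) into (\ref{elG}-\ref{elS}) leaves only terms in
$\delta(W)$. With $2k-1=d/(d-2)$ they are
\begin{equation}
Z_{MN}=\tfrac12G_{MN}(\tr Z-\zeta-\varepsilon),\qquad
\tr Z=\frac d{d-2}\zeta+\varepsilon,\qquad\cS^i=q^i. \label{Zeq}
\end{equation}

There is also an identity. Differentiating $c=W^2e$ gives $V^Mb_{MN}=eV_N$. From
$\nabla_MV_N=G_{MN}+\frac12Wb_{MN}$ and $\partial_MW=2V_M$ we get
\begin{equation}
V^MR_{MN}=\nabla^M\nabla_NV_M-\nabla_N\nabla\cdot V=(e-\tr b)V_N .
\end{equation}
From $V\cdot\partial f=f(1+Wp/2m)$ we get
$V^M\nabla_M\nabla_Nf=\partial_N(V\cdot\partial f)-\partial_Nf=fpV_N/m$. Adding
these three contributions,
\begin{equation}
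V^MZ_{MN}=\varepsilon V_N. \label{VZ}
\end{equation}
The first equation in (\ref{Zeq}) makes $Z_{MN}$ proportional to $G_{MN}$, so
$Z_{MN}=\varepsilon G_{MN}$ by (\ref{VZ}). The same equation then gives
$\zeta=(d-1)\varepsilon$, and the second becomes
$[(d+1)(d-2)-d(d-1)]\varepsilon=-2\varepsilon=0$. Hence $Z_{MN}=0$ and $\zeta=0$.
Conversely, $Z_{MN}=0$ implies $\varepsilon=0$ by (\ref{VZ}), and together with
$\zeta=0$ it solves the first two equations in (\ref{Zeq}). We have proved the
following.

\medskip\noindent\textbf{Result 1.} \emph{The action (\ref{action}) is stationary
if and only if $\partial W\cdot\partial W=0$ on $\cC$ and}
\begin{align}
\nabla_M\nabla_NW-2G_{MN}+W\cR_{MN}&=O(W^2),\nonumber\\
\partial W\cdot\partial\ln F-2m-W\cF&=O(W^2),\label{exact}\\
\partial W\cdot\partial\sigma^i-W\cS^i&=O(W^2).\nonumber
\end{align}

Each line combines a kinematic and a dynamical expression. The system
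(\ref{kin},\ref{dyn}) asks the two to vanish separately.

\section{The general solution}
\label{general}

\subsection{Coordinates}

On $\cC$ the vector $V$ is null, tangent and nowhere zero, with $\nabla_MV_N=G_{MN}$
and $V\cdot\partial f=f$. Therefore $t=f|_{\cC}$ is a coordinate along the null
generators and $V=t\partial_t$. We take $\cC=M\times I$, where $M$ is the space
of generators, with coordinates $x^\mu$, and $t$ ranges over an interval
$I\subset(0,\infty)$. This is always true locally.

On the cone, $\pounds_VG=2G$ and $V\cdot\partial\sigma=0$. So the induced metric
is $t^2g_{\mu\nu}(x)dx^\mu dx^\nu$ and the scalars are $\bs^i(x)$. These fields
are the shadow. Choosing the sections of $\cC$ to be $f=\mathrm{const}$ is what
puts it in the Einstein frame.

Let $N$ be the unique null vector on $\cC$ with $G(N,\partial_t)=1$ and
$G(N,\partial_\mu)=0$. Let $r$ be the affine parameter of the geodesics tangent
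to $N$, and keep $t,x^\mu$ constant along them. Then $G_{rr}=G_{r\mu}=0$ and
$G_{rt}=1$ everywhere. On $\cC$ we have $\nabla_t\partial_t=0$ and
$\nabla_\mu\partial_t=\partial_\mu/t$, so at $r=0$
\begin{equation}
\partial_rG_{tt}=-2G(N,\nabla_t\partial_t)=0,\qquad
\partial_rG_{t\mu}=-2G(N,\nabla_\mu\partial_t)=0 .
\end{equation}
Also $\partial_rW=2G(V,N)=2t$ and $\partial_r^2W=2G_{rr}=0$ there. With $z=2r/t$,
every solution thus has the form
\begin{align}
ds^2&=2\,dt\,dr+r^2\big(H\,dt^2+2\beta_\mu dx^\mu dt\big)+\gamma_{\mu\nu}dx^\mu dx^\nu,
\nonumber\\
\gamma_{\mu\nu}&=t^2\big[g_{\mu\nu}(x)+z\,g_{1\mu\nu}(t,x)\big]+O(r^2),\nonumber\\
f&=t\big[1+z\,\psi(t,x)\big]+O(r^2),\label{normal}\\
\sigma^i&=\bs^i(x)+z\,\sigma_1^i(t,x)+O(r^2),\nonumber\\
W&=2rt+\tfrac16\omega(t,x)\,r^3+O(r^4),\nonumber
\end{align}
with smooth $H$ and $\beta_\mu$. Conversely, any such configuration obeys
(\ref{bpq}), as the computation below shows. These coordinates involve no choice
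except that of $x^\mu$ on $M$. In the homothetic case they are related to those
of \cite{BC} by $t=e^{-2u}$, $w=2rt$, $z=we^{4u}$, and $g_1$ is the first
prolongation defined there. The new feature is that $g_1,\psi,\sigma_1$ may
depend on $t$.

\subsection{Equations along the generators}

The functions $H$ and $\beta_\mu$ drop out of (\ref{exact}). To see this, denote
their contribution to the metric by $\frac12r^2j_{MN}$, and let
$n_M=\partial_Mr$, so that $n^M\partial_M=\partial_t$ on $\cC$. This contribution
does not affect $\cF,\cS^i,p,q^i$ or $\nabla\nabla f$ at $r=0$. It enters the
Ricci tensor at $r=0$ only through two $r$ derivatives, and $\nabla\nabla W$ at
order $r$ only through $-2t\,\Gamma^r_{MN}$. Since $n\cdot n=\tr j=0$ on $\cC$,
the two changes are
\begin{equation}
\Delta R_{MN}=\tfrac12(n_Mj_{Nt}+n_Nj_{Mt}),\qquad
\Delta b_{MN}=-\tfrac12(n_Mj_{Nt}+n_Nj_{Mt}),
\end{equation}
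and they cancel in $Z_{MN}$.

We may therefore compute with the metric $2\,dt\,dr+\gamma$. Let $A,B$ run over
$t,r$, and define the matrices $K_A=\frac12\gamma^{-1}\partial_A\gamma$. For any
scalar $\varphi$,
\begin{align}
R_{AB}&=-\partial_A\tr K_B-\tr(K_AK_B),&
\nabla_A\nabla_B\varphi&=\partial_A\partial_B\varphi,\nonumber\\
R_{A\mu}&=\nabla^{(\gamma)}_\nu K_A{}^\nu{}_\mu-\partial_\mu\tr K_A,&
\nabla_A\nabla_\mu\varphi&=\partial_A\partial_\mu\varphi-K_A{}^\nu{}_\mu\partial_\nu\varphi,
\label{block}\\
R^\mu{}_\nu&=R^\mu{}_\nu(\gamma)-\big[\partial^AK_A+(\tr K^A)K_A\big]^\mu{}_\nu,&
\nabla^\mu\nabla_\nu\varphi&=\nabla^{(\gamma)\mu}\partial_\nu\varphi
+\partial^A\varphi\,K_A{}^\mu{}_\nu .\nonumber
\end{align}
Let a dot denote $t\partial_t$, and move the indices of shadow tensors with $g$.
At $r=0$,
\begin{gather}
K_t=\frac{\mathbf 1}t,\qquad K_r=\frac{g_1}t,\qquad
\partial_tK_r=\partial_rK_t=\frac{\dot g_1-g_1}{t^2},\nonumber\\
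\partial_tf=1,\qquad\partial_rf=2\psi,\qquad\partial_r\sigma=\frac{2\sigma_1}t .
\end{gather}
Put $\theta=\tr g_1+2m\psi$. Substituting in (\ref{RFS}) and (\ref{bpq}), and
using $d+m=2$, we find on $\cC$
\begin{align}
\cR_{\mu\nu}&=R_{\mu\nu}(g)-h_{ij}\partial_\mu\bs^i\partial_\nu\bs^j
-\theta g_{\mu\nu}-2\dot g_{1\mu\nu},& b_{\mu\nu}&=\dot g_{1\mu\nu},\nonumber\\
t\,\cR_{r\mu}&=\nabla^\nu g_{1\mu\nu}-\partial_\mu\theta-2h_{ij}\sigma_1^i\partial_\mu\bs^j,&
b_{rr}&=\omega/2t,\nonumber\\
t^2\cR_{rt}&=-\dot\theta,\qquad\cR_{tt}=\cR_{t\mu}=0,&&\label{table}\\
t^2\cF&=m(4\dot\psi+\theta)+U,& t^2p&=2m\dot\psi,\nonumber\\
t^2\cS^i&=E^i+4\dot\sigma_1^i,& t^2q^i&=2\dot\sigma_1^i .\nonumber
\end{align}
The other components of $b_{MN}$ vanish, and $\cR_{rr}$ does not contain
$\omega$. Eqs.~(\ref{exact}) are therefore equivalent to
\begin{gather}
\dot g_{1\mu\nu}=R_{\mu\nu}(g)-h_{ij}\partial_\mu\bs^i\partial_\nu\bs^j-\theta g_{\mu\nu},
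\qquad 2m\dot\psi=-m\theta-U,\qquad 2\dot\sigma^i_1=-E^i,\label{transport}\\
\dot\theta=0,\qquad
\nabla^\nu g_{1\mu\nu}-\partial_\mu\theta-2h_{ij}\sigma_1^i\partial_\mu\bs^j=0,
\qquad\omega=-2t\,\cR_{rr}|_{r=0}.\label{constr}
\end{gather}

\subsection{Integration}

Adding the trace of the first equation in (\ref{transport}) to the second gives
$\dot\theta=\cL-2\theta$. Given the first equation, the second one and
$\dot\theta=0$ are thus together equivalent to $\theta=\frac12\cL$. The first
equation then becomes $\dot g_{1\mu\nu}=E_{\mu\nu}$. The right hand sides are now
independent of $t$, so $g_1$ and $\sigma_1$ are linear in $\ln t$. In the middle
equation of (\ref{constr}) the coefficient of $\ln t$ is the left hand side of
the Bianchi identity (\ref{bianchi}), and vanishes. No condition on the shadow
is left.

\medskip\noindent\textbf{Result 2.} \emph{Up to diffeomorphisms, the solutions of
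2T-gravity are exactly the configurations (\ref{normal}) with $g_{\mu\nu}$ and
$\bs^i$ arbitrary, $\omega=-2t\,\cR_{rr}|_{r=0}$, and}
\begin{equation}
g_{1\mu\nu}=\tfrac12\cL g_{\mu\nu}+\pi_{\mu\nu}+E_{\mu\nu}\ln t,\qquad
\sigma_1^i=\varpi^i-\tfrac12E^i\ln t,\qquad
\psi=\frac{\cL-2\,\tr g_1}{4m}. \label{sol}
\end{equation}
\emph{Here $\pi_{\mu\nu}(x)$ is symmetric, and the only condition on it and on
$\varpi^i(x)$ is}
\begin{equation}
\nabla^\nu\pi_{\mu\nu}=2h_{ij}\varpi^i\partial_\mu\bs^j. \label{cons}
\end{equation}
\emph{The functions $H,\beta_\mu$ and the remainders indicated in (\ref{normal})
are arbitrary.}
\medskip

Since $\pi=\varpi=0$ always solves (\ref{cons}), every pair $(g,\bs)$ is the
shadow of a solution. For example, take pure gravity with a constant $U\neq0$.
Minkowski space violates the Einstein equation, with
$E_{\mu\nu}=\frac12U\eta_{\mu\nu}$. It is nevertheless the shadow of a solution,
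with $g_{1\mu\nu}=\frac12U(\ln t-1)\eta_{\mu\nu}$.

The constants of integration have the nature of momenta. Eq.~(\ref{cons}) says
that the linear form
$\int\sqrt{-g}\,(\pi_{\mu\nu}\delta g^{\mu\nu}-4h_{ij}\varpi^i\delta\bs^j)$
vanishes on infinitesimal diffeomorphisms. For
$(\pi,\varpi)=(E_{\mu\nu},-\frac12E^i)$ this form is the variation of the shadow
action. Thus motion along the generators keeps the shadow fixed and shifts the
momenta by the gradient of the shadow action, as in a Hamiltonian flow with time
$\ln t$.

\section{Gauge freedom and the emergence of General Relativity}
\label{gauge}

\subsection{A complete set of invariants}

We use a criterion that does not require a list of the gauge symmetries. Call two
solutions on $M\times I$ \emph{gauge equivalent} if there are $t_1<t_2$ in $I$
and a third solution which is diffeomorphic to the first over $t<t_1$ and to the
second over $t>t_2$. This is Dirac's criterion, with $t$ as the evolution
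parameter. It covers every symmetry whose parameters are arbitrary local
functions, because such a parameter can be switched on between $t_1$ and $t_2$.

\medskip\noindent\textbf{Result 3.} \emph{Two solutions are gauge equivalent if
and only if their data $(g,\bs,\pi,\varpi)$ are related by a diffeomorphism of
$M$.}
\medskip

The coordinates $t,r$ were built covariantly from the fields. So a
diffeomorphism between solutions preserves them, and acts on the data only
through $M$. By (\ref{sol}) the data can be read off near any one section
$t=\mathrm{const}$, and the answer does not depend on the section. The
interpolating solution therefore has the data of both solutions, which proves
necessity.

Conversely, let the data agree. In the form (\ref{normal}) the two solutions
differ only in the arbitrary functions of Result 2 and in $\omega$. Interpolate
the arbitrary functions with a smooth step function of $t$, using normal
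coordinates about $\bs(x)$ for the scalars, and define $\omega$ by
(\ref{constr}). By Result 2 this is a solution. It agrees with the first solution
below the step and with the second above it, which proves sufficiency.

\subsection{When the Einstein equations hold}

\noindent\textbf{Result 4.} \emph{For a solution of 2T-gravity the following are
equivalent.}
\begin{itemize}
\item[(i)] \emph{The shadow obeys $E_{\mu\nu}=0$ and $E^i=0$.}
\item[(ii)] \emph{The prolongations $g_1,\sigma_1$ agree on two different
sections $t=\mathrm{const}$.}
\item[(iii)] \emph{The solution is gauge equivalent to a solution of
(\ref{kin},\ref{dyn}).}
\end{itemize}
\emph{If $I$ extends to infinity, they are also equivalent to}
\begin{itemize}
\item[(iv)] \emph{$g_1,\sigma_1=o(\ln t)$ as $t\to\infty$ on each generator.}
\end{itemize}

The equivalence of (i), (ii) and (iv) is read off from (\ref{sol}). A homothetic
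solution has $b_{MN}=q^i=0$, hence $\dot g_1=\dot\sigma_1=0$ by (\ref{table}).
Since gauge equivalence preserves the shadow, (iii) implies (i).

Now assume (i). Set $H=\beta_\mu=0$ and $W=2rt$, and let $\gamma/t^2$, $f/t$ and
$\sigma$ be functions of $x$ and $z$ alone, with the given terms of order $z^0$
and $z^1$. Then (\ref{kin}) holds with $V=t\partial_t+r\partial_r$. A term
$\frac12z^2g_2(x)$ in $\gamma/t^2$ contributes $-2t^{-2}\tr g_2$ to $\cR_{rr}$ at
$r=0$, so we can choose it to make $\cR_{rr}$ vanish there. This gives a
homothetic solution with the same data. It obeys (\ref{dyn}) by Result 1, and
(iii) follows from Result 3.

We can now see why the gauge argument in section IV.A of \cite{BC} does not
apply. There the variation of the action under a change of the first three
Taylor coefficients of a field has the form $\sum_n\Lambda_n\mathcal E_n$, where
the $\mathcal E_n=0$ are field equations. It is made to vanish by solving for one
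of the parameters $\Lambda_n$. This divides by one of the $\mathcal E_n$, so the
transformation is not defined on solutions. Results 2--4 show that no other local
symmetry can take its place.

\subsection{The shadow does not fix the prolongations}

Take $U=0$, constant scalars, and the flat metric
$\eta=2dx^+dx^-+(dx^1)^2+\dots+(dx^{d-2})^2$. For any constant $\rho$ consider
\begin{equation}
ds^2=2\,dt\,dr+t^2\eta+2\rho\,rt\,x^1(dx^+)^2,\qquad W=2rt,\qquad f=t. \label{pp}
\end{equation}
This configuration is homothetic, with shadow $\eta$ and
$\pi=\rho\,x^1(dx^+)^2$. It obeys (\ref{dyn}) by (\ref{table}) and because
$\tr\pi^2=0$. For $\rho=0$ it is flat space in $d+2$ dimensions. For $\rho\neq0$
it is curved, since by the Codazzi equation $R_{\mu\nu\lambda r}$ is proportional
to $\partial_\mu\pi_{\nu\lambda}-\partial_\nu\pi_{\mu\lambda}\neq0$. The two cases
have the same shadow and are not gauge equivalent.

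More generally, $\pi=\varphi\,(dx^+)^2$ solves (\ref{cons}) for every function
$\varphi$ independent of $x^-$. The isometry group of $\eta$ is finite
dimensional, so Minkowski space has an infinite dimensional family of
inequivalent prolongations.\footnote{The parameters $\Lambda_{n\geq1}$ of the
transformation $\delta u=\Lambda(x,we^{4u})$ in \cite{BC} cannot remove them.
They produce $\delta G^{uu}=2\partial_w\Lambda$ and so leave the gauge
$G^{uu}=0$. The parameter $\Lambda_0$, which gives the Weyl symmetry, is not
affected by this remark.} One could choose to identify all values of
$(\pi,\varpi)$. That would be an additional quotient, by shifts that are rigid
along each generator, and it would not remove the solutions with $E\neq0$.

\section{Yang-Mills fields}
\label{YM}

Let a gauge group act on the $\sigma^i$ through Killing vectors $\xi_a$ that
preserve $U$ and a function $\kappa(\sigma)>0$. Replace $\partial\sigma$ by
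$D\sigma=\partial\sigma+A^a\xi_a$, and add to the braces in (\ref{action}) the
term
\begin{equation}
-\tfrac14\,\delta(W)\,f^{m+2}\kappa\;Y_{MN}Y^{MN},
\end{equation}
where $Y$ is the field strength and gauge indices are summed. This includes the
coupling $\Omega^{2(d-4)/(d-2)}$ of \cite{Bars,BC}. Eqs.~(\ref{elG}-\ref{A}) keep
their form if we subtract
\begin{equation}
\tfrac12f^2\kappa\,Y_{MP}Y_N{}^P,\qquad\tfrac14f^2\kappa\,Y^2,\qquad
\tfrac18f^2h^{ij}\partial_j\kappa\,Y^2
\end{equation}
from $\cR_{MN}$, $\cF$ and $\cS^i$ respectively. With
$J_{aN}=h_{ij}\xi_a^iD_N\sigma^j$, the new field equation is
\begin{equation}
\delta(W)\big[D^M(f^{m+2}\kappa Y_{MN})-2f^mJ_N\big]
+\delta'(W)f^{m+2}\kappa\,\partial^MW\,Y_{MN}=0 .
\end{equation}
It says that $\partial^MW\,Y_{MN}=Wy_N$ for a smooth $y_N$, and that on $\cC$ the
bracket equals $f^{m+2}\kappa\,y_N$. In particular $V^MY_{MN}=0$ on $\cC$, so the
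identity (\ref{VZ}) and the derivation of (\ref{exact}) are unchanged.

Choose the gauge $A_r=0$, $A_t|_{r=0}=0$. Then $V^MY_{MN}=0$ on $\cC$ gives
\begin{equation}
A_t=\tfrac12r^2\varrho,\qquad A_\mu=\bar A_\mu(x)+zA_{1\mu}(t,x)+O(r^2).
\end{equation}
To leading order $Y_{r\mu}=2A_{1\mu}/t$,
$Y_{t\mu}=2r(\dot A_{1\mu}-A_{1\mu})/t^2$ and $Y_{rt}=r\varrho$. Hence on $\cC$
we have $y_\mu=2\dot A_{1\mu}/t^2$, $y_r=-\varrho$ and $y_t=0$. The $t$ component
of the gauge field equation is trivial, and $\varrho$ cancels from the $r$
component. The $\mu$ and $r$ components are
\begin{equation}
E_\mu+4\kappa\dot A_{1\mu}=2\kappa\dot A_{1\mu},\qquad
\bar D^\mu(\kappa A_{1\mu})+2h_{ij}\xi^i\sigma_1^j=0,
\end{equation}
where $E_\mu=\bar D^\nu(\kappa\bar Y_{\nu\mu})-2\bar J_\mu$ and bars refer to the
shadow.

In (\ref{table}), $\cR_{\mu\nu}$ gains
$-\frac12\kappa\bar Y_{\mu\lambda}\bar Y_\nu{}^\lambda$, $t^2\cF$ gains
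$-\frac14\kappa\bar Y^2$, and $t\cR_{r\mu}$ gains $-\kappa A_1^\nu\bar Y_{\mu\nu}$.
The integration goes through as before. Eq.~(\ref{sol}) holds with the gauged
Lagrangian $\cL$, which includes $-\frac14\kappa\bar Y^2$, and with its field
equations. In addition
\begin{equation}
A_{1\mu}=\vartheta_\mu(x)-\frac1{2\kappa}E_\mu\ln t ,
\end{equation}
and (\ref{cons}) is replaced by
\begin{equation}
\nabla^\nu\pi_{\mu\nu}=2h_{ij}\varpi^i\bar D_\mu\bs^j+\kappa\,\vartheta^\nu\bar Y_{\mu\nu},
\qquad\bar D^\mu(\kappa\vartheta_\mu)+2h_{ij}\xi^i\varpi^j=0 .
\end{equation}
The logarithms cancel from these two constraints because of the Noether
identities of the shadow action,
\begin{equation}
\nabla^\nu E_{\mu\nu}+h_{ij}E^i\bar D_\mu\bs^j+\tfrac12E^\nu\bar Y_{\mu\nu}=0,
\qquad\bar D^\mu E_\mu+2h_{ij}\xi^iE^j=0 .
\end{equation}
So the shadow is again arbitrary. Results 3 and 4 follow by the same arguments,
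with $(\bar A,\vartheta)$ added to the data, gauge transformations added to the
diffeomorphisms, and $E_\mu=0$ added to (i). In (iii) the system
(\ref{kin},\ref{dyn}) includes $V^MY_{MN}=0$ at all $W$ and the Yang-Mills
equation at $W=0$.

\section{Prolongation to all orders}
\label{all}

We return to gravity with scalars. The action leaves the higher prolongations
free, and we now fix them by imposing the dynamical equations away from the cone
as well.

For a homothetic configuration, $\partial_r^2W=2G_{rr}=0$ gives $W=2rt$. The flow
of $V$ rescales $t$ and $N$ by the same factor and preserves geodesics, so
$V=t\partial_t+r\partial_r$. Then $V_M=\frac12\partial_MW$ gives $H=\beta_\mu=0$.
Thus, as in \cite{FG,BC},
\begin{equation}
ds^2=2\,dt\,dr+t^2\tilde g_{\mu\nu}(x,z)dx^\mu dx^\nu,\qquad
f=t\,e^{\ell(x,z)},\qquad\sigma=\tilde\sigma(x,z), \label{hom}
\end{equation}
with $\ell(x,0)=0$.

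\medskip\noindent\textbf{Result 5.} \emph{Let $(g,\bs)$ obey $E_{\mu\nu}=E^i=0$,
and let $(\pi,\varpi)$ obey (\ref{cons}). There is exactly one formal power series
(\ref{hom}) with these data that solves $\cR_{MN}=\cF=\cS^i=0$ to all orders in
$z$. Each coefficient is a local expression in the data. If the data, $h_{ij}$
and $U$ are real analytic, the series converges near $z=0$ and gives an exact
solution in a neighborhood of the cone.}

\subsection{The recursion}

Let a prime denote $\partial_z$, and define
\begin{equation}
P=\tilde g^{-1}\tilde g',\quad Q=2\ell',\quad\Theta=\tr P+mQ,\quad
\Xi=\tr P^2+mQ^2+4h_{ij}\tilde\sigma^{i\prime}\tilde\sigma^{j\prime}.
\end{equation}
A hat on $\cR,\cF,\cS$ means the expression (\ref{RFS}) evaluated on the $d$
dimensional fields $(\tilde g,e^\ell,\tilde\sigma)$ at fixed $z$. We also put
$\hat\cL=\tr\hat\cR-\hat\cF$. Now $K_r=P/t$ and $K_t=(\mathbf 1-\frac12zP)/t$,
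and (\ref{block}) gives
\begin{align}
t^2\cR^\mu{}_\nu&=\big[2zP'+z\Theta P-\Theta\mathbf 1+\hat\cR\big]^\mu{}_\nu,\nonumber\\
-t^2\cF/m&=2zQ'+z\Theta Q-\Theta-\hat\cF/m,\nonumber\\
t^2\cS^i&=-4z\big(\tilde\sigma^{i\prime\prime}
+\Gamma^i_{jl}\tilde\sigma^{j\prime}\tilde\sigma^{l\prime}\big)
-2z\Theta\,\tilde\sigma^{i\prime}+\hat\cS^i,\label{full}\\
-t^2\cR_{rr}&=2\Theta'+\Xi.\nonumber
\end{align}
The components $\cR_{tN}$ are fixed by $V^M\cR_{MN}=0$, which follows from
(\ref{kin}). Define two further functions of $x$ and $z$,
\begin{equation}
\cM_\mu=t\,\cR_{r\mu},\qquad
\cH=t^2\big(\cR^\mu{}_\mu-\cF+z\cR_{rr}\big)=z(\Theta^2-\Xi)-2\Theta+\hat\cL .
\label{HM}
\end{equation}
We first solve the subsystem
\begin{equation}
t^2\cR^\mu{}_\nu=\tfrac12\cH\,\delta^\mu_\nu,\qquad-t^2\cF/m=\tfrac12\cH,\qquad\cS^i=0,
\label{evol}
\end{equation}
which every full solution obeys. The terms $-\Theta$ cancel between the two
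sides. For $u=(\tilde g_{\mu\nu},\ell,\tilde\sigma^i)$ the subsystem therefore
has the form
\begin{equation}
z\,u''=\mathcal N(u,\partial_xu,\partial_x^2u)+z\,\mathcal Q(u)[u',u'],
\label{fuchs}
\end{equation}
with $\mathcal Q$ quadratic in $u'$. Write $u=\sum u_n(x)z^n$. The data fix $u_0$,
and through (\ref{sol}) they fix $u_1=(g_1,\psi,\sigma_1)$.

At order $z^0$, Eqs.~(\ref{evol}) read $E_{\mu\nu}=0$, $U+\frac m2\cL=0$ and
$E^i=0$. They hold by assumption, since the middle one is $\tr E=0$. At order
$z^n$ with $n\geq1$, Eq.~(\ref{fuchs}) expresses $n(n+1)u_{n+1}$ through
$u_0,\dots,u_n$ and their derivatives. So (\ref{evol}) has a unique formal
solution with the given data.

\subsection{The other equations}

Because $d+m=2$, the first two equations in (\ref{evol}) give
$t^2(\cR^\mu{}_\mu-\cF)=\cH$. Comparison with (\ref{HM}) shows that $\cR_{rr}=0$.
Hence $\cR_{rt}=\cR_{tt}=0$ and $\cR_{t\mu}=-z\cM_\mu/2t$.

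It remains to show that $\cH$ and $\cM_\mu$ vanish. The first line of
(\ref{action}) without the factor $\delta(W)$ is a generally covariant action,
with Euler-Lagrange expressions $F\mathcal A_{MN}$, $\mathcal A_F$ and
$2Fh_{ij}\cS^j$. Its Noether identity is
\begin{equation}
F^{-1}\nabla^M(F\cR_{MN})-\tfrac12\partial_N(\tr\cR-\cF)+\cF\,\partial_N\ln f
+h_{ij}\cS^i\partial_N\sigma^j=0 .
\end{equation}
Let $\nu=e^{m\ell}\sqrt{-\tilde g}$, so that $F\sqrt G=t^2\nu$ and
$\nu'=\frac12\Theta\nu$. We insert (\ref{evol}) and the components just found. In
the $\mu$ component the terms in $\cH$ cancel, and the $\mu$ and $r$ components
become
\begin{equation}
z\,(\nu\cM_\mu)'=0,\qquad(\nu\cH)'=\partial_\mu(\nu\,\tilde g^{\mu\lambda}\cM_\lambda).
\end{equation}
At $z=0$ we have $\cM_\mu=0$ by (\ref{table}) and (\ref{cons}), and
$\cH=\cL-2\theta=0$ by (\ref{sol}). So $\cM_\mu$ vanishes to all orders, and then
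so does $\cH$. With (\ref{evol}) this gives $\cR_{MN}=\cF=\cS^i=0$.

\subsection{Convergence}

Work near a point $x=0$, and put $z=s^2$ and $v=u-u_0$. Since
$z\mathcal Q[u',u']=\frac14\mathcal Q[\partial_sv,\partial_sv]$, the right hand
side of (\ref{fuchs}) is a function
$\mathcal B(x,v,\partial_xv,\partial_x^2v,\partial_sv)$ that is analytic near the
origin of all its arguments. Let $|\mathcal B|$ and $|u_1|$ be the power series
obtained by replacing each Taylor coefficient by its absolute value. By the
Cauchy-Kovalevskaya theorem the problem
\begin{equation}
\partial_s^2y=2|u_1|+6\,|\mathcal B|(x,y,\partial_xy,\partial_x^2y,\partial_sy),
\qquad y=\partial_sy=0\ \text{ at }s=0, \label{maj}
\end{equation}
has an analytic solution $y=\sum y_n(x)s^n$. Its Taylor coefficients are
nonnegative, and $y_2$ majorizes $u_1$.

Suppose that $y_{2j}$ majorizes $u_j$ for $1\leq j\leq n$. The coefficient of
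$s^{2n}$ in $\mathcal B$, evaluated on $v$, involves only $u_1,\dots,u_n$.
Comparing (\ref{fuchs}) with (\ref{maj}), we see that $(2n+2)(2n+1)\,y_{2n+2}$
majorizes $6n(n+1)\,u_{n+1}$. For $n\geq1$ we have $6n(n+1)\geq(2n+2)(2n+1)$, so
$y_{2n+2}$ majorizes $u_{n+1}$. By induction $\sum u_nz^n$ converges for small
$x$ and small $z$ of either sign. The local solutions agree on overlaps by
uniqueness. This completes the proof of Result 5.

The choice $\pi=\varpi=0$ gives a preferred prolongation built from the shadow
alone. On shell $\cL=2U/(d-2)$, so it begins with
\begin{equation}
g_{1\mu\nu}=\frac U{d-2}\,g_{\mu\nu},\qquad\sigma_1^i=0,\qquad
\psi=\frac{(d-1)\,U}{2(d-2)^2}.
\end{equation}
These are the first order terms of the special solution in \cite{BC}, with its
integration constant set to zero. Result 5 continues them to all orders.

\section{Concluding comments}

The action of 2T-gravity implies the kinematic equations on the cone, but it
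does not imply them to first order in $W$. At that order the failure of homothety
is measured by the field equations of the shadow,
\begin{equation}
\big(\pounds_VG-2G\big)_{\mu\nu}=W\,E_{\mu\nu}+O(W^2).
\end{equation}
The decoupling theorem of \cite{BC} is the special case in which this term is set
to zero from the start. We have shown that its hypothesis can be weakened to a
growth condition on the first prolongations along the null generators, and that
it cannot be dropped. With that condition 2T-gravity yields precisely the
solutions of General Relativity, each accompanied by momenta $(\pi,\varpi)$ that
do not act back on the shadow.

Our analysis is classical and concerns the action (\ref{action}) in the region
$F>0$. It makes no claim about the BRST formulation, which has additional fields.
We have not included fermions, and Result 5 was derived without gauge fields. For
data that are smooth but not analytic, Result 5 gives only a formal series.

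\begin{thebibliography}{99}

\bibitem{Bars} I.~Bars, ``Gravity in 2T-physics,'' arXiv:0804.1585.

\bibitem{BC} I.~Bars and S.-H.~Chen, ``Geometry and symmetry structures in 2T
gravity,'' arXiv:0811.2510.

\bibitem{Bars10} I.~Bars, ``Constraints on interacting scalars in 2T field theory
and no scale models in 1T field theory,'' arXiv:1008.1540.

\bibitem{BarsSM} I.~Bars, ``The Standard Model of particles and forces in the
framework of 2T-physics,'' arXiv:hep-th/0606045.

\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Annals of
Mathematics Studies 178 (Princeton, 2012), arXiv:0710.0919.

\bibitem{BLW} R.~Bonezzi, E.~Latini and A.~Waldron, ``Gravity, two times,
tractors, Weyl invariance and six dimensional quantum mechanics,''
arXiv:1007.1724.

\bibitem{GH} C.~R.~Graham and K.~Hirachi, ``Inhomogeneous ambient metrics,''
arXiv:math/0611931.

\bibitem{MI} V.~Moncrief and J.~Isenberg, ``Symmetries of cosmological Cauchy
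horizons,'' Commun.\ Math.\ Phys.\ \textbf{89}, 387 (1983).

\bibitem{MS} M.~Mars and G.~S\'anchez-P\'erez, ``Conformal characterization of
the Fefferman-Graham ambient metric,'' arXiv:2510.21646.

\bibitem{CK} J.~S.~Case and A.~Khaitan, ``The weighted ambient metric,'' SIGMA
\textbf{18}, 086 (2022), arXiv:2202.11153.

\bibitem{GSSST} B.~Gout\'eraux, J.~Smolic, M.~Smolic, K.~Skenderis and M.~Taylor,
``Holography for Einstein-Maxwell-dilaton theories from generalized dimensional
reduction,'' arXiv:1110.2320.

\bibitem{Ki} S.~Kichenassamy, ``On a conjecture of Fefferman and Graham,'' Adv.\
Math.\ \textbf{184}, 268 (2004).

\end{thebibliography}

\end{document}
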